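\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{{\bf k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}

\title{{\bf Kontsevich $*$-products and quantum dual pairs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
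\maketitle

\begin{abstract}
We prove that every dual pair $P_1\leftarrow M\rightarrow P_2$ can be
quantized. Its two legs deform to commuting homomorphisms from the Kontsevich
$*$-products of $P_1$ and $P_2$ to the Fedosov $*$-product of $M$. When the legs
are surjective with connected fibers, the images are mutual commutants. This
answers a question of Xu, who obtained such a pair from a free and proper
hamiltonian action with a given quantum momentum map.

We also determine which $*$-products can occur: three $*$-products fit into a
quantization of the dual pair if and only if their characteristic classes fit
into a formal classical deformation of it.

As applications, we quantize Morita equivalences, the source and target maps of
symplectic groupoids, and regular momentum maps with values in a Poisson manifold.
\end{abstract}

\section{Introduction}

In quantum mechanics, a symmetry singles out two algebras of observables: the
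one it generates and the one it leaves fixed. In good cases each is the
commutant of the other. The classical counterpart is Weinstein's notion of a
{\em dual pair} \cite{W}. By this we mean a symplectic manifold $(M,\omega)$
with two Poisson submersions
\begin{equation}\label{eq:pair}
P_1\stackrel{J_1}{\longleftarrow}M\stackrel{J_2}{\longrightarrow}P_2,
\qquad \ker dJ_2=(\ker dJ_1)^{\omega}.
\end{equation}
We call it {\em full} if both maps are surjective with connected fibers. A free
and proper hamiltonian action gives a dual pair
$\g^*\leftarrow M\rightarrow M/G$. Other examples come from lagrangian
fibrations, symplectic groupoids and Morita equivalences \cite{X1}.

A $*$-product on a Poisson manifold $P$ \cite{BFFLS} is an associative product
\[
f*g=fg+\nu C_1(f,g)+\nu^2C_2(f,g)+\cdots
\]
on $C^\infty(P)[[\nu]]$ with unit $1$, where the $C_n$ are bidifferential and
$C_1(f,g)-C_1(g,f)=\{f,g\}$. We use real coefficients; the physical
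normalization is $\nu=-i\hbar$. Given $*$-products on $P_1$, $M$ and $P_2$, a
{\em quantization} of (\ref{eq:pair}) is a pair of homomorphisms with commuting images
\begin{equation}\label{eq:rho}
\rho_i=J_i^*+\nu\rho_{i1}+\nu^2\rho_{i2}+\cdots:\
C^\infty(P_i)[[\nu]]\longrightarrow C^\infty(M)[[\nu]],
\end{equation}
where the $\rho_{ik}$ are differential operators along $J_i$. If the two images
are mutual commutants, one has a {\em quantum dual pair}.

This notion is due to Xu \cite{X2}. He proved that an invariant $*$-product has a
quantum momentum map when $H^1(M)=H^2(\g)=0$ \cite[Theorem 6.4]{X2}. For a free
and proper action, he then showed that an invariant $*$-product with a quantum
momentum map yields a quantum dual pair \cite[Theorem 7.4]{X2}. He left open the
general problem:

\begin{quote}
Does every classical dual pair, and in particular every Morita equivalence, come
from a quantum one?
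\end{quote}

Several cases have been understood since. For actions preserving a connection,
Gutt and Rawnsley \cite{GR} and M\"uller-Bahns and Neumaier \cite{MN} found the
exact conditions for a quantum momentum map to exist, and Reichert and Waldmann
\cite{RW} classified such maps together with their $*$-products. Reshetikhin and
Yakimov \cite{RY} treated lagrangian fiber bundles, where $P_1=P_2$ has the zero
bracket. Bordemann \cite{Bo} treated Poisson maps between symplectic manifolds.
He found obstructions in general, and solved the problem when the Atiyah--Molino
class vanishes. Karabegov \cite{Ka} showed that left and right multiplication
in a natural $*$-product give rise to a formal symplectic groupoid, which lives on
a formal neighborhood of its units. Bursztyn, Ortiz and Waldmann \cite{BOW} studied formal
classical deformations of dual pairs. To our knowledge, the general problem has
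remained open.

We will show that the answer is yes (Theorem \ref{thm:main}):

\begin{quote}
{\em Every dual pair can be quantized, using the Kontsevich $*$-products on
$P_1,P_2$ and the Fedosov $*$-product of Weyl curvature $\omega$ on $M$. If the pair is
full, the result is a quantum dual pair.}
\end{quote}

No group and no invariant $*$-product is involved, and no cohomological or
completeness condition is needed. The quantum momentum map, which is a hypothesis
in Xu's Theorem 7.4, is replaced by a map $\rho_1$ whose existence is part of the
conclusion. Moreover, the $*$-product on each of the three manifolds is chosen
without reference to the other two.

For other choices of $*$-products a quantization may fail to exist; compare
\cite{MN,RY}. Theorem \ref{thm:criterion} gives the exact condition. A
quantization exists if and only if the corresponding classical problem can be
solved for the formal Poisson structures that classify the three $*$-products.
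In this sense all obstructions are classical.

The proof goes as follows. After multiplying by suitable symplectic vector
spaces, the formal neighborhoods of $J_1(x)$ and $J_2(x)$ become
anti-isomorphic, and we arrange this smoothly in $x\in M$. The two jet connections
then differ by a hamiltonian term, and their curvatures differ by $\omega$. This
relation is preserved by Kontsevich's formality morphism \cite{K1}. From the
quantized relation we recover the Weyl bundle of $M$ as a commutant inside a
bundle of differential operators.

The families of algebras that we use are formal versions of the tight families of
Kontsevich \cite{K2} and \v Severa \cite{S}. The global form of Kontsevich's
$*$-product is that of Cattaneo, Felder and Tomassini \cite{CFT}. The use of left
and right multiplication follows \cite{Ka}, and the classical version of Fedosov's
construction is due to Emmrich and Weinstein \cite{EW}.

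Sections 2 and 3 set up families and their quantization. Section 4 passes from a
dual pair to the relation just described, and Section 5 goes back. The main
theorems are in Section 6. The facts about Kontsevich's graphs that we need are
proved in the Appendix. All manifolds are Hausdorff and second countable.

\section{Fedosov quantization and families of algebras}

To treat classical and quantum deformations together, we let $\kk$ be one of
three rings:
\begin{itemize}
\item $\R[[\nu,\epsilon]]$;
\item $\R[[\epsilon]]$, where we put $\nu=0$ (the {\em classical case});
\item $\R[[\nu]]$, where we put $\epsilon=\nu$ (the {\em quantum case}).
\end{itemize}
Its maximal ideal is $\mm$. We write $C^\infty_\kk(B)$ for the corresponding
power series with coefficients in $C^\infty(B)$.

For a vector bundle $E\to B$, let $\cO(E)$ be the bundle with fiber $\kk[[y]]$,
where $y$ denotes linear coordinates on the fiber of $E$. Put $\deg y=1$ and
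$\deg\nu=\deg\epsilon=2$, and let $F_p$ consist of the series whose terms have
degree at least $p$. A map is {\em filtered} if it preserves each $F_p$.

\begin{defi}\label{def:family}
A family $\cA$ on $E$ consists of the following $\kk$-linear structures on $\cO(E)$.
\begin{enumerate}
\item A fiberwise associative product $*=\sum\nu^nC_n$ with unit $1$, where $C_0$ is the
usual product and $C_n$ is bidifferential in $y$, of order at most $n$ in each
argument. We put $\{u,v\}=\nu^{-1}(u*v-v*u)$. In the classical case, $\{\cdot,\cdot\}$
is instead a given fiberwise Poisson bracket.
\item A connection $D$ which is a derivation of the product and the bracket. Locally
$D=d+\sum\nu^nA_n$, where $A_n$ is a one-form with values in differential
operators in $y$ of order at most $n+1$.
\item An $\cO(E)$-valued two-form $K$, the curvature, such that $D^2=\{K,\cdot\}$ and $DK=0$.
\end{enumerate}
\end{defi}

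The order bounds give $F_p*F_q\subset F_{p+q}$ and $\{F_p,F_q\}\subset F_{p+q-2}$.
They also show that $F_p$ is the closed span of the monomials
\begin{equation}\label{eq:monomials}
\nu^k\epsilon^l\,y^{i_1}*\cdots*y^{i_m},\qquad 2k+2l+m\geq p .
\end{equation}
A {\em morphism} of families over $B$ is a filtered unital $\kk$-linear bundle map
preserving product, bracket and connection. An {\em isomorphism} is an invertible
morphism which also preserves $K$.

Families can be pulled back along smooth maps. The completed tensor product
$\cA\otimes\cA'$ is a family on $E\oplus E'$ with curvature $K+K'$. The
{\em opposite} family $\overline{\cA}$ has the opposite product and bracket, the same
connection, and curvature $-K$. For a closed scalar two-form $\Omega$, the family
$\cA[\Omega]$ is $\cA$ with curvature $K+\Omega$. Finally, the {\em shift} $\cA^\alpha$ by a
one-form $\alpha$ with values in $F_1$ has the same product and bracket as $\cA$, and
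\[
D^\alpha=D+\{\alpha,\cdot\},\qquad K^\alpha=K+D\alpha+\half\{\alpha,\alpha\},
\]
where $\half\{\alpha,\alpha\}(v,w)=\{\alpha(v),\alpha(w)\}$. One has
$(\cA^\alpha)^\beta=\cA^{\alpha+\beta}$.

\begin{defi}
An equivalence $(\varphi,\alpha):\cA'\to\cA$ is an isomorphism
$\varphi:\cA'\to\cA^\alpha$.
\end{defi}

Equivalences are invertible, and compose by
$(\varphi,\alpha)(\varphi',\alpha')=(\varphi\varphi',\alpha+\varphi\alpha')$.

A symplectic vector bundle $V$ with a symplectic connection $\partial$ defines a
{\em Weyl family} $W(V)=W(V,\partial)$. Its product is the Moyal product (the usual
product with the constant Poisson bracket, in the classical case). Its curvature is the homogeneous
quadratic element $r$ with $\partial^2=\{r,\cdot\}$. Changing $\partial$ amounts to a
shift by a quadratic one-form. Our sign convention is $\omega(X_f,X_g)=\{f,g\}$, where
$X_f=\{f,\cdot\}$.

Now take $E=TB$. Let $\delta=dx^i\wedge\partial/\partial y^i$, let $\delta^{-1}$ be Fedosov's
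homotopy operator, and put $\sigma(u)=u|_{y=0}$. We call a family on $TB$
{\em soldered} if $D^2=0$ and $D+\delta$ is filtered. Fedosov's iteration \cite{F1}
\[
\tau f=f+\delta^{-1}(D+\delta)\tau f
\]
then shows that $\sigma$ is a bijection from the $D$-parallel sections to
$C^\infty_\kk(B)$, with inverse $\tau$. The coefficients of $\tau f$ are differential
operators applied to $f$, and $\tau f\equiv f+df$ modulo $F_2$. The product and the
bracket thus pass to $C^\infty_\kk(B)$. We call the result the {\em algebra of the family}.

\begin{lem}\label{lem:lift}
Let $\cA$ and $\cW$ be soldered families over $P$ and $M$, and let $J:M\to P$ be smooth.
The formula $\hat\rho(J^*\tau f)=\tau(\rho f)$ gives a bijection between
\begin{enumerate}
\item morphisms $\hat\rho:J^*\cA\to\cW$, and
\item homomorphisms $\rho$ between the algebras of $\cA$ and $\cW$, preserving brackets,
which are series of differential operators along $J$ with $\rho\equiv J^*$ modulo $\mm$.
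\end{enumerate}
Modulo $F_2$, the map $\hat\rho$ acts on linear functions as the transpose of $dJ$.
\end{lem}
\pf Given $\hat\rho$, put $\rho f=\sigma\hat\rho(J^*\tau f)$. Since $\hat\rho$ is filtered and
unital, $\rho$ is a series of differential operators with leading term $J^*$.

For the converse, note that modulo $\mm$ the map $\tau$ is multiplicative and
$\tau f=f+df+\cdots$. So it is the Taylor expansion in a formal chart. It follows that
$j_x^\infty f\mapsto(\tau f)_x$ identifies the $\kk$-valued jets at $x$ with the fiber of the
family, topologically and smoothly in $x$. Hence $\rho$ defines a continuous bundle
map $\hat\rho$. By Borel's lemma, the values of the parallel sections $J^*\tau f$ exhaust each
fiber. Therefore $\hat\rho$ preserves product, bracket and connection. It preserves
$F_1$ because $\rho\equiv J^*$, so it is filtered by (\ref{eq:monomials}). The last assertion
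follows from $\tau f\equiv f+df$. \qed

Let $(M,\omega)$ be symplectic. A {\em Fedosov family} is a shift
$W(TM,\partial)^{\xi_1+\gamma}$ whose curvature is a scalar form $\Omega$. Here $\partial$ is
torsion free, $\xi_1$ is the linear one-form with $\{\xi_1,\cdot\}=-\delta$, and $\gamma$ has
values in $F_3$ and vanishes at $y=0$. Such a family is soldered, and
$\Omega\equiv\omega$ modulo $\mm$.

\begin{thm}\label{thm:fedosov}
\begin{enumerate}
\item Every closed $\Omega\equiv\omega$ is the curvature of a Fedosov family.
\item In the quantum case, the algebra of a Fedosov family is a $*$-product. Every
$*$-product on $M$ is equivalent to one of these, and two of them are equivalent iff their
curvatures are cohomologous. The class $[\Omega]$ is called the characteristic class.
\item In the classical case, the algebra is $C^\infty(M)[[\epsilon]]$ with the pointwise
product and the Poisson bracket of $\Omega$.
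\end{enumerate}
\end{thm}
\pf For (1) and (2), see \cite{F1,F2} and \cite[Sections 2 and 3]{X2}. The iteration
proving (1) is the same over each of the three rings.

In (3), the product is pointwise because $\sigma$ is multiplicative. Let $-s(v)$ be the
constant hamiltonian vector field of the part of $(\xi_1+\gamma)(v)$ that is linear in $y$. At
$y=0$, the equations $K=\Omega$ and $D\tau f=0$ read $\omega(sv,sw)=\Omega(v,w)$ and
$df(v)=d_y(\tau f)(sv)$. Hence $\sigma\{\tau f,\tau g\}$ is the bracket of $\Omega$. \qed

\section{Kontsevich quantization}

Let $\Pi$ be a classical family. In a local trivialization of $E$, write $\pi$ for its
bivector field, $d+\theta$ for its connection and $\kappa$ for its curvature. Let
$U=(U_n)$ be Kontsevich's formality morphism, and set
\begin{align}
u*v&=uv+\sum_{n\geq1}\frac{\nu^n}{n!}U_n(\pi,\dots,\pi)(u,v),\nonumber\\
\hat D&=d+\sum_{n\geq0}\frac{\nu^n}{n!}U_{n+1}(\theta,\pi,\dots,\pi),\label{eq:Q}\\
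\hat K&=\sum_{n\geq0}\frac{\nu^n}{n!}\Big(U_{n+1}(\kappa,\pi,\dots,\pi)
\pm\frac{\nu}{2}\,U_{n+2}(\theta,\theta,\pi,\dots,\pi)\Big).\nonumber
\end{align}
The sign is a universal one, which depends only on conventions. The following
statement is proved in the Appendix.

\begin{pro}\label{pro:Q}
Formulas (\ref{eq:Q}) define a family $Q\Pi$ on $E$ over $\R[[\nu,\epsilon]]$.
\begin{enumerate}
\item At $\nu=0$ it reduces to $\Pi$. Its bracket, connection and curvature are even in
$\nu$, and $C_n(u,v)=(-1)^nC_n(v,u)$.
\item $Q$ commutes with pull-backs, linear bundle isomorphisms, tensor products, opposites,
and the operation $[\Omega]$. It takes Weyl families to Weyl families.
\end{enumerate}
\end{pro}

Nonlinear changes of the fiber coordinates and shifts are also respected by $Q$, in
the following sense.

\begin{pro}\label{pro:equiv}
An equivalence $(\varphi,\alpha):\Pi'\to\Pi$ of classical families lifts to an equivalence
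$(G,a):Q\Pi'\to Q\Pi$ with $(G,a)\equiv(\varphi,\alpha)$ modulo $\nu$. If
$(\varphi,\alpha)\equiv(1,0)$ modulo $\epsilon^k$, then $(G,a)\equiv(\varphi,\alpha)$ modulo
$\nu\epsilon^k$.
\end{pro}
\pf After a linear isomorphism, both families live on the same bundle and
$\varphi(y)\equiv y$ modulo $F_2$. Define algebra automorphisms $\varphi_t$ by
$\varphi_t(y)=y+t(\varphi(y)-y)$. Pull $\Pi$ back to $B\times[0,1]$, shift it by $t\alpha$, and
transport it by $\varphi_t^{-1}$. We get a classical family $\tilde\Pi$ which restricts to $\Pi$ at
$t=0$ and to $\Pi'$ at $t=1$. Its covariant derivative in the $t$-direction is
$\partial_t+X_t$, where $X_t=\varphi_t^{-1}\dot\varphi_t$ maps $F_p$ to $F_{p+1}$. The contraction of
its curvature with $\partial_t$ is $\varphi_t^{-1}\alpha$.

Let $\partial_t+A_t$ and $b_t$ be the corresponding objects of $Q\tilde\Pi$. The operator
$A_t-X_t$ is a sum of terms $\nu^n\cdot(\mbox{order}\leq n+1)$ with $n\geq2$. So $A_t$ also maps
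$F_p$ to $F_{p+1}$, and the equation $\dot G_t=G_tA_t$, $G_0=1$, is solved by a convergent
series of iterated integrals. The solution is a filtered isomorphism, and
$G_t\equiv\varphi_t$ modulo $\nu$.

Transport $Q\tilde\Pi$ by $G_t$. The connection becomes $dt\,\partial_t+D_t$. The product
becomes independent of $t$, since $\partial_t$ is now a derivation of it. The curvature
becomes $K_t+dt\wedge c_t$, with $c_t=G_tb_t\equiv\alpha$ modulo $\nu$. The $dt$-components of
the equations in Definition \ref{def:family}(3) are
\[
\dot D_t=\{c_t,\cdot\},\qquad \dot K_t=D_tc_t .
\]
With $a_t=\int_0^tc_s\,ds$, they integrate to $D_t=D_0^{a_t}$ and $K_t=K_0^{a_t}$. Thus
$(G,a)=(G_1,a_1)$ is the required equivalence.

By (\ref{eq:Q}), each term of $A_t$ and $b_t$ is linear in $X_t$ or in $\varphi_t^{-1}\alpha$.
If these vanish modulo $\epsilon^k$, then so do $G-1$ and $a$. This gives the last
assertion. \qed

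We write $Q_\nu\Pi$ for the quantum family obtained from $Q\Pi$ by putting $\epsilon=\nu$.

\begin{pro}\label{pro:converse}
If $Q_\nu\Pi'$ and $Q_\nu\Pi$ are equivalent, then so are $\Pi'$ and $\Pi$.
\end{pro}
\pf Let $(G,a):Q_\nu\Pi'\to Q_\nu\Pi$ be an equivalence, and let $(\varphi_0,\alpha_0)$ be its
reduction modulo $\nu$. There is a unique classical family $\Pi_1$ for which
$(\varphi_0,\alpha_0):\Pi'\to\Pi_1$ is an equivalence. Composing $(G,a)$ with the inverse of the
lift of $(\varphi_0,\alpha_0)$, we get an equivalence $Q_\nu\Pi_1\to Q_\nu\Pi$ which is $(1,0)$
modulo $\nu$.

Suppose we have an equivalence $Q_\nu\Pi_k\to Q_\nu\Pi$ which is $(1+\nu^kX,\nu^k\alpha)$
modulo $\nu^{k+1}$, where $k\geq1$. Then the brackets, connections and curvatures of these two
quantum families agree modulo $\nu^k$. By (\ref{eq:Q}), the lowest order difference between
these data equals that between the classical data. Hence $\Pi_k\equiv\Pi$ modulo
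$\epsilon^k$. The two products therefore agree modulo $\nu^{k+1}$. So $X$ is a derivation of
the commutative product, that is, a fiberwise vector field.

Define $\Pi_{k+1}$ so that $(\exp\epsilon^kX,\epsilon^k\alpha):\Pi_k\to\Pi_{k+1}$ is an
equivalence. By Proposition \ref{pro:equiv}, composing with the inverse of its lift gives an
equivalence $Q_\nu\Pi_{k+1}\to Q_\nu\Pi$ which is $(1,0)$ modulo $\nu^{k+1}$. The composites
$\Pi'\to\Pi_k$ converge $\epsilon$-adically to an equivalence $\Pi'\to\Pi$. \qed

We now recall the construction of \cite{CFT}. Let $\pi=\pi_0+\epsilon\pi_1+\cdots$ be a formal
Poisson structure on $P$, and fix a torsion free connection on $P$. The exponential map
identifies the jet bundle with $\cO(TP)$. Together with the canonical flat connection on
jets, this gives a soldered classical family $\Pi(P,\pi)$ with zero curvature.

In $Q\Pi(P,\pi)$, the operator $\hat D+\delta$ is filtered and $\hat K$ is divisible by $\nu^2$.
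So the equation
\[
\gamma=\delta^{-1}\big(\hat K+(\hat D+\delta)\gamma+\half\{\gamma,\gamma\}\big)
\]
has a unique solution divisible by $\nu^2$, and this solution is even in $\nu$. The form
$C=\hat K^\gamma$ satisfies $\delta^{-1}C=0$ and $\hat D^\gamma C=0$. Hence
$C=\delta^{-1}(\hat D^\gamma+\delta)C$, which forces $C=0$. Thus
\[
\cK(P,\pi)=\big(Q\Pi(P,\pi)\big)^\gamma
\]
is a soldered family with zero curvature, and it reduces to $\Pi(P,\pi)$ at $\nu=0$.

\begin{defi}
The Kontsevich $*$-product $*_\pi$ is the algebra of $\cK(P,\pi)$ at $\epsilon=\nu$.
\end{defi}

By Proposition \ref{pro:Q}, $*_{-\pi}$ is the opposite of $*_\pi$. If $\pi=\pi_0$, then $\tau$ is even in
$\nu$, so $*_\pi$ satisfies the parity condition $C_n(f,g)=(-1)^nC_n(g,f)$ imposed in \cite{X2}.
Up to equivalence, every $*$-product on $P$ is of the form $*_\pi$; see \cite{K1}, and
\cite{BDW} for the comparison of global constructions. Our proofs do not use this fact.

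\section{Dual families}

Let $(M,\omega)$ be symplectic, and let $\Omega\equiv\omega$ be a closed two-form with coefficients
in $\kk$.

\begin{defi}
Two families $\cA_1,\cA_2$ over $M$ are $\Omega$-dual if there are Weyl families
$W(V_1),W(V_2)$ and an equivalence
\[
(\varphi,\alpha):\overline{\cB_2[\Omega]}\longrightarrow\cB_1,\qquad
\mbox{where }\ \cB_i=\cA_i\otimes W(V_i).
\]
\end{defi}

Write $D_i$ and $K_i$ for the connection and curvature of $\cB_i$. The definition asks for a
filtered anti-isomorphism $\varphi$ of the products and brackets such that
\begin{equation}\label{eq:dual}
\varphi D_2=D_1^\alpha\varphi,\qquad K_1^\alpha+\varphi(K_2)+\Omega=0 .
\end{equation}
The relation is unchanged if we shift $\cA_1$ or $\cA_2$. Propositions
\ref{pro:Q}--\ref{pro:converse} give at once:

\begin{cor}\label{cor:dual}
For classical families $\Pi_1,\Pi_2$ over $M$, the following are equivalent: $\Pi_1,\Pi_2$ are
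$\Omega$-dual; $Q\Pi_1,Q\Pi_2$ are $\Omega$-dual; $Q_\nu\Pi_1,Q_\nu\Pi_2$ are
$\Omega|_{\epsilon=\nu}$-dual.
\end{cor}

We will show that a dual pair gives dual families. A lagrangian submanifold complementary to the
fibers of both legs would be the graph of an anti-Poisson map from $P_1$ to $P_2$. Such submanifolds
need not exist, even infinitesimally, and the bundles $V_i$ are there to remedy this.

Let $H\subset TM$ be a subbundle, and put $E_1=TM/H$ and $E_2=TM/H^\omega$.

\begin{lem}\label{lem:linear}
There are symplectic vector bundles $V_1,V_2$ over $M$ and a lagrangian subbundle
$\lambda\subset N=TM\oplus V_1\oplus V_2$ which projects isomorphically onto both $E_1\oplus V_1$ and
$E_2\oplus V_2$.
\end{lem}
\pf Choose a compatible almost complex structure $c$, with metric
$\langle v,w\rangle=\omega(v,cw)$. Let $V_1=H\oplus H^*$, with the form
$((h,\zeta),(h',\zeta'))\mapsto\zeta'(h)-\zeta(h')$. Let $V_2=(TM,-\omega)$. Put
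\[
\lambda=\big\{\big(v+\half ch;\ \ h,\ \langle v,\cdot\rangle|_H;\ \ v-\half ch\big)\ :\
v\in TM,\ h\in H\big\}.
\]
On two such vectors, the forms on $TM$ and $V_2$ together give
$\langle v,h'\rangle-\langle v',h\rangle$, and the form on $V_1$ gives the negative of this. The bundles
$\lambda$, $E_1\oplus V_1$ and $E_2\oplus V_2$ all have rank $\dim M+\rk H$, which is half the rank of $N$.
So $\lambda$ is lagrangian.

If a vector of $\lambda$ maps to zero in $E_1\oplus V_1$, then $h=0$, and $v\in H$ is orthogonal to $H$.
So $v=0$. If it maps to zero in $E_2\oplus V_2$, then $v=\half ch$ and $ch\in H^\omega$. So
$\langle h,h\rangle=0$, and again the vector vanishes. \qed

The next proposition holds over each of the three rings. Two subalgebras are said to commute when
their bracket is zero.

\begin{pro}\label{pro:forward}
Let $\cA_i$ be families on $E_i$ with zero curvature, and let $\cW$ be a Fedosov family with
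curvature $\Omega$. Suppose there are morphisms $\hat\rho_i:\cA_i\to\cW$ with commuting images, which act on linear
functions, modulo $F_2$, as the transposes of the projections $TM\to E_i$. Then $\cA_1$ and $\cA_2$ are
$\Omega$-dual.
\end{pro}
\pf Take $V_1,V_2,\lambda$ as in Lemma \ref{lem:linear}, with any symplectic connections on the $V_i$.
Let $\cN=\cW\otimes W(V_1)\otimes W(V_2)$. The $\hat\rho_i$ extend to morphisms $\cB_i\to\cN$ with
commuting images, and the curvature of $\cN$ is $\Omega+K_1+K_2$.

Identify $N$ with $\lambda\oplus\lambda^*$, and give it the connection $\partial$ induced by a metric
connection on $\lambda$. Then $\cN=W(N,\partial)^\xi$ for a one-form $\xi$ with values in $F_1$. Let $q^a$ be
fiber coordinates on $\lambda$, and let $p_a$ be the conjugate coordinates, which vanish on $\lambda$.
Consider the left ideal $I=\sum_a\cN*p_a$. It has the properties
\begin{equation}\label{eq:ideal}
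\partial I\subset I,\qquad \{I,I\}\subset I,\qquad r\in I,
\end{equation}
where $r$ is the curvature of $W(N,\partial)$. The first is clear. The second follows from the
Leibniz rule and $\{p_a,p_b\}=0$. For the third, $r=R_a^bq^ap_b$ with $R$ traceless, so that
$r=R_a^b\,q^a*p_b$.

The quotient $\cN/I$ is $\kk[[q]]$ as a filtered $\kk$-module. Consider the filtered map $\cB_i\to\cN/I$. On
the associated graded modules, reduced modulo $\nu$ and $\epsilon$, it is the pull-back of polynomials
along the isomorphism $\lambda\to E_i\oplus V_i$. Hence it is a filtered isomorphism. We may thus regard
$\cB_i$ as a subalgebra of $\cN$, with $\cN=\cB_i\oplus I$. Define $\varphi:\cB_2\to\cB_1$, and a
one-form $\alpha$ with values in $F_1\cB_1$, by
\[
u-\varphi u\in I,\qquad \xi+\alpha\in I .
\]
Since $\cB_1$ and $\cB_2$ commute, for $u,v\in\cB_2$ we have
\begin{align*}
u*v-\varphi v*\varphi u&=u*(v-\varphi v)+\varphi v*(u-\varphi u)\in I,\\
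\{u,v\}+\{\varphi u,\varphi v\}&=\{u-\varphi u,\,v-\varphi v\}\in I .
\end{align*}
So $\varphi$ reverses the product and the bracket.

Finally, consider $\cN^\alpha=W(N,\partial)^{\xi+\alpha}$. By (\ref{eq:ideal}), its connection preserves $I$ and its
curvature lies in $I$. This connection equals $D_1^\alpha$ on $\cB_1$ and $D_2$ on $\cB_2$. Applying it to
$u-\varphi u$ gives the first equation of (\ref{eq:dual}). The curvature is $K_1^\alpha+K_2+\Omega$, which gives the
second. \qed

\section{Reconstruction of the Weyl bundle}

In this section $\kk=\R[[\nu,\epsilon]]$. The main result is a converse of Proposition \ref{pro:forward}.

\begin{thm}\label{thm:back}
Let $\cA_1,\cA_2$ be $\Omega$-dual families over $M$ with zero curvature, on bundles whose ranks add up to
$\dim M$. Then there are a Fedosov family $\cW$ and morphisms $\cA_i\to\cW$ with commuting images. The
curvature of $\cW$ is $\Omega-d\xi_0$, for a scalar one-form $\xi_0\equiv0$ modulo $\mm$.
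\end{thm}

We first need a lemma which splits off a Weyl subalgebra while keeping track of the curvature.

\begin{lem}\label{lem:split}
Let $V,S$ be symplectic vector bundles, and let $\ell:W(V)\to W(S)^\xi$ be a morphism of families. Then
there are a symplectic vector bundle $T$ and an isomorphism
$g:W(S)^\xi\to W(V)\otimes W(T)^{\xi'}$ such that $g\ell$ is the inclusion of the first factor.
\end{lem}
\pf For a section $h$ of $F_3$, put $g_t=\exp t\{h,\cdot\}$. We claim that $g_t$ is an isomorphism from
$W(S)$ to $W(S)^{\beta_t}$, where $\beta_t=-\int_0^tg_s(\partial h)\,ds$. Indeed,
$\frac{d}{dt}(g_t\partial g_t^{-1})=-\{g_t\partial h,\cdot\}$, so $g_t\partial g_t^{-1}=\partial^{\beta_t}$. Moreover
\[
\frac{d}{dt}\,r^{\beta_t}=\partial^{\beta_t}\dot\beta_t=-g_t\partial^2h=g_t\{h,r\}=\frac{d}{dt}\,g_tr .
\]
Consequently $g_1$ is an isomorphism from $W(S)^\xi$ to $W(S)^{\beta_1+g_1\xi}$.

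Let $z^a$ be linear coordinates on $V$. The linear parts of the $\ell(z^a)$ have the same brackets as the
$z^a$. They therefore define a symplectic splitting $S=V\oplus T$ for which $\ell(z^a)\equiv z^a$ modulo $F_2$.

Suppose that $\ell(z^a)\equiv z^a+u^a$ modulo $F_{p+1}$, with $u^a$ homogeneous of degree $p\geq2$. Since
$\ell$ preserves brackets, $\{u^a,z^b\}+\{z^a,u^b\}=0$. By the Poincar\'e lemma in the variables $z$, there
is a unique $h$ of degree $p+1$ which vanishes at $z=0$ and satisfies $\{h,z^a\}=-u^a$. By uniqueness, $h$ is
globally defined. Composing $\ell$ with $\exp\{h,\cdot\}$ removes the $u^a$.

The successive automorphisms and shifts converge. In the limit we get an isomorphism $g$ from $W(S)^\xi$ to
a shift of $W(S)$, such that $g\ell$ is the inclusion. Choose a symplectic connection on $T$, and write this
shift as $(W(V)\otimes W(T))^{\xi'}$. Since $g\ell$ preserves connections, $\{\xi',z^a\}=0$. So $\xi'$ has values
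in $W(T)$. \qed

\noindent{\bf Proof of Theorem \ref{thm:back}.}
Let $(\varphi,\alpha)$ be as in (\ref{eq:dual}), and let $E$ be the vector bundle underlying $\cB_1$. Put
$\eta_a=\nu\,\partial/\partial y^a$. Let $\cE$ be the bundle of operators on $\cO(E)$ given by formal power
series in $y$ and $\eta$ over $\kk$. Weyl ordering identifies $\cE$ with the Weyl algebra bundle of
$S=E\oplus E^*$.

Choose a metric connection $\partial^E$ on $E$. By commutators, it induces a symplectic connection $\partial$ on
$S$. The operator $\nu(\partial^E)^2$ has the form $R^a_by^b\eta_a$ with $R$ traceless. So it is the curvature
$r$ of $W(S,\partial)$.

For $u\in\cB_1$, let $L_u$ and $R_u$ be left and right $*$-multiplication by $u$. They are sums of terms
\[
\nu^nc(y)\,(\partial_y^Iu)\,\partial_y^{I'}=\nu^{n-|I'|}c(y)\,(\partial_y^Iu)\,\eta^{I'},\qquad |I|,|I'|\leq n .
\]
Hence they lie in $\cE$, and in $F_p\cE$ when $u\in F_p$. We obtain filtered homomorphisms with commuting
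images
\[
\ell_1:\cB_1\to\cE,\quad \ell_1(u)=L_u,\qquad\qquad \ell_2:\cB_2\to\cE,\quad \ell_2(u)=R_{\varphi u}.
\]
Consider the connection $\cD=D_1-\nu^{-1}R_\alpha$ on $\cO(E)[\nu^{-1}]$. By the order bound in Definition
\ref{def:family}(2), and since $\alpha\in F_1$, we can write
\[
\cD=\partial^E+\nu^{-1}\xi,
\]
where $\xi$ is a one-form with values in $F_1\cE$. The family $W(S,\partial)^\xi$ then has connection
$[\cD,\cdot]$ and curvature $\nu\cD^2$. Using $[R_u,R_v]=-\nu R_{\{u,v\}}$, we compute
\[
[\cD,L_u]=L_{D_1u},\qquad [\cD,R_u]=R_{D_1^\alpha u},\qquad \nu\cD^2=L_{K_1}-R_{K_1^\alpha}.
\]
By (\ref{eq:dual}), it follows that $\ell_1,\ell_2$ are morphisms into $W(S,\partial)^\xi$, and that the
curvature of this family is
\begin{equation}\label{eq:curv}
\ell_1(K_1)+\ell_2(K_2)+\Omega .
\end{equation}

Put $V=V_1\oplus V_2$. Since the $\cA_i$ have zero curvature, $K_1+K_2$ is the curvature of $W(V)$. Apply
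Lemma \ref{lem:split} to the morphism $\ell_1\otimes\ell_2$ restricted to $W(V)$. By (\ref{eq:curv}), the factor
$W(T)^{\xi'}$ has curvature $\Omega$. The images $g\ell_i(\cA_i)$ commute with $W(V)$, so they lie in $W(T)$.
Thus we have morphisms $g\ell_i:\cA_i\to W(T)^{\xi'}$ with commuting images.

It remains to recognize a Fedosov family. The bundles underlying $\cB_1$ and $\cB_2$ have the same rank, so
$\rk T=2\rk E-\rk V=\dim M$. Write $\xi'=\xi_0+\xi_1+\xi_2+\gamma$. Here $\xi_0=\xi'|_{y=0}$, the terms $\xi_1$ and
$\xi_2$ are linear and quadratic with real coefficients, and $\gamma\in F_3$. Absorb $\xi_2$ into the connection
$\partial^T$ of $T$. Drop $\xi_0$, which leaves the connection of the family unchanged and replaces $\Omega$ by
$\Omega-d\xi_0$. In degrees $0$ and $1$, the curvature equation now reads
\[
\{\xi_1(v),\xi_1(w)\}=\omega(v,w),\qquad \partial^T\xi_1=0 .
\]
The first equation says that $v\mapsto-X_{\xi_1(v)}$ is a symplectic map $TM\to T$. It is therefore injective,
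and it is an isomorphism because the ranks agree. Under this identification $\{\xi_1,\cdot\}=-\delta$, and the
second equation says that $\partial^T$ is torsion free. So $\cW=W(T)^{\xi_1+\gamma}$ is a Fedosov family. \qed

\section{Quantum dual pairs}

We can now state the two main theorems. The Kontsevich $*$-products in them may be built from any torsion free
connections.

\begin{thm}\label{thm:main}
Let $P_1\stackrel{J_1}{\longleftarrow}M\stackrel{J_2}{\longrightarrow}P_2$ be a dual pair. Equip $P_1$ and $P_2$
with their Kontsevich $*$-products, and $M$ with any $*$-product of characteristic class $[\omega]$. Then there are
homomorphisms $\rho_1,\rho_2$ of the form (\ref{eq:rho}) with commuting images. If the dual pair is full, they are
injective and their images are mutual commutants.
\end{thm}

\begin{thm}\label{thm:criterion}
Given a dual pair, let $\pi^{(i)}$ be formal Poisson structures deforming those of the $P_i$, and let
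$\Omega=\omega+\epsilon\omega_1+\cdots$ be a closed two-form on $M$. Equip $P_i$ with $*_{\pi^{(i)}}$, and $M$ with any
$*$-product of characteristic class $[\Omega|_{\epsilon=\nu}]$. The following are equivalent.
\begin{enumerate}
\item There are homomorphisms $\rho_1,\rho_2$ of the form (\ref{eq:rho}) with commuting images.
\item There are homomorphisms of Poisson algebras
\[
\mu_i=J_i^*+\epsilon\mu_{i1}+\cdots:\
\big(C^\infty(P_i)[[\epsilon]],\pi^{(i)}\big)\longrightarrow\big(C^\infty(M)[[\epsilon]],\Omega\big),
\]
given by differential operators along $J_i$, whose images Poisson commute.
\end{enumerate}
If the dual pair is full, any $\rho_1,\rho_2$ as in (1) are injective and their images are mutual commutants.
\end{thm}

The objects in (2) are the formal bimodules of \cite{BOW}. Theorem \ref{thm:main} is the special case of
Theorem \ref{thm:criterion} in which nothing is deformed and $\mu_i=J_i^*$.

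\medskip
\noindent{\bf Proof of Theorem \ref{thm:criterion}.}
Put $H=\ker dJ_1$, so that $E_i=J_i^*TP_i$ in the notation of Section 4. Let
\[
\Pi_i=J_i^*\Pi(P_i,\pi^{(i)}),\qquad \cK_i=J_i^*\cK(P_i,\pi^{(i)}).
\]
The family $\cK_i$ has zero curvature, and it is a shift of $Q\Pi_i$. Condition (1) is unchanged if we replace the
$*$-product on $M$ by an equivalent one. We show that both (1) and (2) are equivalent to
\begin{enumerate}
\item[3.] The classical families $\Pi_1$ and $\Pi_2$ are $\Omega$-dual.
\end{enumerate}

Assume (2). By Theorem \ref{thm:fedosov}(3), the target of $\mu_i$ is the algebra of a classical Fedosov family
with curvature $\Omega$. Lemma \ref{lem:lift} turns the $\mu_i$ into morphisms from the $\Pi_i$ to this family. Their
images commute, since this can be tested on parallel sections. Proposition \ref{pro:forward} gives (3).

Assume (1). We may suppose that the product on $M$ comes from a Fedosov family with curvature
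$\Omega|_{\epsilon=\nu}$. The same argument, now in the quantum case, shows that $\cK_1$ and $\cK_2$ are
$\Omega$-dual after putting $\epsilon=\nu$. Hence so are $Q_\nu\Pi_1$ and $Q_\nu\Pi_2$, and Corollary
\ref{cor:dual} gives (3).

Assume (3). By Corollary \ref{cor:dual}, the families $\cK_1$ and $\cK_2$ are $\Omega$-dual over
$\R[[\nu,\epsilon]]$. Since $\dim P_1+\dim P_2=\dim M$, Theorem \ref{thm:back} applies. It gives morphisms
$\cK_i\to\cW$ with commuting images, where $\cW$ is a Fedosov family with curvature $\Omega-d\xi_0$.

Putting $\epsilon=\nu$ and using Lemma \ref{lem:lift}, we obtain $\rho_1,\rho_2$ with values in a Fedosov $*$-product
of the prescribed class. This proves (1), by Theorem \ref{thm:fedosov}(2). Putting $\nu=0$ instead, we obtain
$\mu_1,\mu_2$ for the form $\Omega-d\xi_0|_{\nu=0}$. By Moser's argument, this form is carried to $\Omega$ by a formal
diffeomorphism $\exp L_Z$, where $Z$ is a formal vector field divisible by $\epsilon$. This proves (2).

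For the last assertion we use the argument of \cite[Proposition 7.3]{X2}. Injectivity follows from that of
$J_i^*$. Suppose that $u=u_0+\nu u_1+\cdots$ commutes with the image of $\rho_1$. Then $u_0$ Poisson commutes with
$J_1^*C^\infty(P_1)$, whose hamiltonian vector fields span $\ker dJ_2$. Since the pair is full, $u_0=J_2^*f$ for some
$f\in C^\infty(P_2)$. Now $\nu^{-1}(u-\rho_2f)$ again commutes with the image of $\rho_1$. By induction, $u$ lies in
the image of $\rho_2$. The other commutant is found in the same way. \qed

The legs of a Morita equivalence form a full dual pair once the bracket on $P_2$ is reversed. The same is true
of the source and target maps of a symplectic groupoid with connected source fibers. Since $*_{-\pi}$ is the
opposite of $*_\pi$, we obtain:

\begin{cor}
Let $M$ be a Morita equivalence between $P_1$ and $P_2$, or a symplectic groupoid over $P_1=P_2$ with connected source
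fibers. Then the Fedosov algebra of $M$ with Weyl curvature $\omega$ contains the Kontsevich algebra of $P_1$ and the
opposite of the Kontsevich algebra of $P_2$ as mutual commutants.
\end{cor}

The proof also yields quantum momentum maps when only one leg is given. For a Poisson submersion $J:M\to P$, the
distribution $(\ker dJ)^\omega$ is integrable. We call the resulting foliation the {\em orbit foliation}. A
{\em projectable connection} for it is a choice of torsion free connections on the local leaf spaces which correspond
under the transition maps. One exists if the foliation is given by a submersion onto a manifold, or more generally if
it is riemannian.

\begin{cor}\label{cor:momentum}
Let $J:M\to P$ be a Poisson submersion from a symplectic manifold, whose orbit foliation admits a projectable
connection. Then $J^*$ deforms to a homomorphism from the Kontsevich $*$-product of $P$ to any $*$-product on $M$ of
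class $[\omega]$.
\end{cor}
\pf Let $J_a:M_a\to P_a$ be the projections onto local leaf spaces, where the $M_a$ form an open cover of $M$. The
functions constant along the leaves are those that Poisson commute with $J^*C^\infty(P)$. So each $P_a$ has a Poisson
structure $\pi_a$ for which $J$ and $J_a$ form a dual pair on $M_a$.

The constructions of $\Pi(P_a,\pi_a)$ and $\cK(P_a,\pi_a)$ are local, and natural in the Poisson structure and the
connection. Their pull-backs therefore glue to families $\Pi_2$ and $\cK_2$ over $M$, and $\cK_2$ is a shift of
$Q\Pi_2$. The morphisms attached to the $J_a^*$ by Lemma \ref{lem:lift} glue as well. Now apply Proposition
\ref{pro:forward}, Corollary \ref{cor:dual} and Theorem \ref{thm:back}, as in the preceding proof. \qed

\noindent{\bf Remarks.} (1) Corollary \ref{cor:momentum} extends Bordemann's existence theorem \cite{Bo} for Poisson maps from symplectic
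targets to arbitrary Poisson targets. It applies, for instance, to Lu's equivariant momentum map $M\to G^*$ \cite{Lu} of a
free and proper action of a Poisson Lie group. Such an action need not preserve $\omega$, so invariant $*$-products
are not available.

(2) For $P=\g^*$, the condition $\hat\xi=\nu^{-1}[\rho(\xi),\cdot]$ in Xu's definition of a quantum momentum map has
to do with invariance of the $*$-product. We assert it only modulo $\nu$. For the exact condition, see
\cite{GR,MN,RW}.

(3) Two extreme cases of Theorem \ref{thm:criterion} were known. For a lagrangian fiber bundle with
$\pi^{(1)}=\pi^{(2)}=0$, it gives the existence criterion of \cite{RY}. When $P_2$ is a point and $P_1=M$, it gives the
relation between Kontsevich's and Fedosov's classes proved in \cite{BDW}.

\medskip
Throughout, the legs have been submersions, as in the case of free actions. We have proved nothing about singular
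momentum maps. We also leave open the following

\begin{quote}
{\bf Question.} Is there a Poisson submersion from a symplectic manifold which cannot be quantized for any choice of
$*$-products?
\end{quote}

By Corollary \ref{cor:momentum}, the orbit foliation of such a map could not admit a projectable connection.

\section{Appendix (Kontsevich's graphs)}

We use the following form of the formality theorem \cite[Sections 6 and 7]{K1}; see also \cite[Section 3]{CFT}. There is
an $L_\infty$-morphism $U=(U_n)$ from formal polyvector fields on $\R^d$ to formal polydifferential operators, such that
$U_1$ is the Hochschild--Kostant--Rosenberg map. It is $GL_d$-equivariant, and for $n\geq2$ the map $U_n$ vanishes if one of
its arguments is a linear vector field. The operators $U_n(\cdots)$, $n\geq1$, vanish when one of their arguments is a constant.

The $m$-ary part of $U_n$ is a sum over graphs with $n$ aerial vertices and $m$ real vertices. Each graph has $2n+m-2$ edges,
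all starting at aerial vertices, and has no loops or double edges. The polyvector fields sit at the aerial vertices, and an edge
differentiates the object at its endpoint. Up to normalization, the weight of a graph is the integral of the product of the
angle forms of its edges. The integral is taken over configurations of $n$ points in the upper half plane and $m$ ordered real points,
modulo $z\mapsto az+b$.

\medskip
\noindent{\bf Proof of Proposition \ref{pro:Q}.}
As in \cite{S}, the axioms of a classical family say that $\nu\pi+\theta\pm\nu^{-1}\kappa$ is a Maurer--Cartan element in the
differential forms on $B$ with values in polyvector fields. Its image under $U$ converges, because $\theta$ and $\kappa$ have
positive form degree. This image has components of form degrees $0$, $1$ and $2$, which are the three expressions
(\ref{eq:Q}), the last one multiplied by $\pm\nu^{-1}$. Its Maurer--Cartan equation says that $*$ is associative, that $\hat D$ is a derivation, and that
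$\hat D^2=\nu^{-1}[\hat K,\cdot]$ and $\hat D\hat K=0$.

A change of trivialization of $E$ acts by a linear transformation and adds a linear vector field to $\theta$. So the local formulas
glue, as in \cite[Section 4]{CFT}. They commute with pull-backs and linear isomorphisms, and reduce to $\Pi$ at $\nu=0$. Since there are no double
edges, $U_n$ has order at most $n$ in each argument. This gives the order bounds of Definition \ref{def:family}.

{\em Parity.} The reflection $z\mapsto-\bar z$ changes the sign of every angle form, so it multiplies the integrand by $(-1)^m$.
After reversing the order of the real points, it multiplies the orientation by $(-1)^{n+m+1+m(m-1)/2}$. For $m=2$, exchanging the two real
vertices therefore multiplies the weight by $(-1)^n$. For $m=0$ or $1$, the weight vanishes unless $n$ is odd. This proves the parity
statements in (1). It also shows that replacing $(\pi,\kappa)$ by $(-\pi,-\kappa)$ reverses the product, fixes $\hat D$, and changes the sign
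of $\hat K$. So $Q$ commutes with opposites.

{\em Tensor products.} For $\Pi\otimes\Pi'$, color each aerial vertex by the factor its polyvector field comes from. An edge between aerial
vertices of different colors gives zero, because the two factors involve disjoint sets of variables.

If $m=2$, fix the real points at $0$ and $1$. The weight integral then factors according to the colors, so the product is the
tensor product of the two products. If $m\leq1$ and both colors occur, the integrand is pulled back from the product of the configuration spaces of
the two colors. That product has dimension $2n+2m-4<2n+m-2$, so the weight is zero. Hence the connections and the curvatures simply add.
The operation $[\Omega]$ is the special case in which $\Pi'$ lives on the zero bundle and has curvature $\Omega$.

{\em Weyl families.} Here $\pi$ is constant and $\theta$ is linear. So $*$ is the Moyal product, $\hat D=d+\theta$, and the terms of $\hat K$
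containing $\theta$ vanish. In $U_{n+1}(\kappa,\pi,\dots,\pi)$, no edge can end at a constant bivector. For $n\geq1$, both edges leaving a bivector would then
have to end at $\kappa$, which is impossible. Hence $\hat K=\kappa$. \qed

\begin{thebibliography}{99}

\bibitem{BFFLS} F. Bayen, M. Flato, C. Fronsdal, A. Lichnerowicz and D. Sternheimer,
Deformation theory and quantization I, II, {\em Ann. Phys.} {\bf 111} (1978), 61--151.

\bibitem{Bo} M. Bordemann, (Bi)modules, morphismes et r\'eduction des star-produits: le cas
symplectique, feuilletages et obstructions, arXiv:math/0403334.

\bibitem{BDW} H. Bursztyn, V. Dolgushev and S. Waldmann, Morita equivalence and characteristic
classes of star products, {\em J. Reine Angew. Math.} {\bf 662} (2012), 95--163.

\bibitem{BOW} H. Bursztyn, I. Ortiz and S. Waldmann, Morita equivalence of formal Poisson
structures, arXiv:2006.10240.

\bibitem{CFT} A. S. Cattaneo, G. Felder and L. Tomassini, From local to global deformation
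quantization of Poisson manifolds, {\em Duke Math. J.} {\bf 115} (2002), 329--352.

\bibitem{EW} C. Emmrich and A. Weinstein, The differential geometry of Fedosov's quantization,
in {\em Lie theory and geometry}, Progr. Math. {\bf 123}, Birkh\"auser, 1994, 217--239.

\bibitem{F1} B. Fedosov, A simple geometrical construction of deformation quantization,
{\em J. Diff. Geom.} {\bf 40} (1994), 213--238.

\bibitem{F2} B. Fedosov, {\em Deformation quantization and index theory}, Akademie Verlag, 1996.

\bibitem{GR} S. Gutt and J. Rawnsley, Natural star products on symplectic manifolds and quantum
moment maps, {\em Lett. Math. Phys.} {\bf 66} (2003), 123--139.

\bibitem{Ka} A. Karabegov, Formal symplectic groupoid of a deformation quantization,
{\em Comm. Math. Phys.} {\bf 258} (2005), 223--256.

\bibitem{K1} M. Kontsevich, Deformation quantization of Poisson manifolds,
{\em Lett. Math. Phys.} {\bf 66} (2003), 157--216.

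\bibitem{K2} M. Kontsevich, Deformation quantization of algebraic varieties,
{\em Lett. Math. Phys.} {\bf 56} (2001), 271--294.

\bibitem{Lu} J.-H. Lu, Momentum mappings and reduction of Poisson actions, in {\em Symplectic
geometry, groupoids, and integrable systems}, MSRI Publ. {\bf 20}, Springer, 1991, 209--226.

\bibitem{MN} M. F. M\"uller-Bahns and N. Neumaier, Some remarks on $\g$-invariant Fedosov star
products and quantum momentum mappings, {\em J. Geom. Phys.} {\bf 50} (2004), 257--272.

\bibitem{RW} T. Reichert and S. Waldmann, Classification of equivariant star products on
symplectic manifolds, {\em Lett. Math. Phys.} {\bf 106} (2016), 675--692.

\bibitem{RY} N. Reshetikhin and M. Yakimov, Deformation quantization of Lagrangian fiber bundles,
arXiv:math/9907164.

\bibitem{S} P. \v Severa, Quantization of Poisson families and of twisted Poisson structures,
{\em Lett. Math. Phys.} {\bf 63} (2003), 105--113.

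\bibitem{W} A. Weinstein, The local structure of Poisson manifolds,
{\em J. Diff. Geom.} {\bf 18} (1983), 523--557.

\bibitem{X1} P. Xu, Morita equivalence of Poisson manifolds,
{\em Comm. Math. Phys.} {\bf 142} (1991), 493--509.

\bibitem{X2} P. Xu, Fedosov $*$-products and quantum momentum maps,
{\em Comm. Math. Phys.} {\bf 197} (1998), 167--197. Numbering refers to arXiv:q-alg/9608006.

\end{thebibliography}

\end{document}
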